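\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\l{\lambda}
\def\La{\Lambda}
\def\Th{\Theta}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\D{\mathcal{D}}
\def\e{\mathbf{e}}
\def\z{\mathbf{z}}
\def\p{\partial}
\def\f{\frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the General Solution of the Schlesinger Equations\\
in Terms of $\Theta$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the solution of the inverse monodromy problem for Fuchsian systems through Riemann theta functions, for any rank, any number of poles and arbitrary monodromy. The monodromy matrices define an explicit sequence of algebraic curves $\L_N$. The fundamental solution and the solution of the Schlesinger equations are limits of theta-function expressions on these curves, with error $O(1/N)$. For generic monodromy, the $\tau$-function is the limit of a single theta function multiplied by an explicit factor. As an application, we represent the general solution of the sixth Painlev\'e equation as a limit of quotients of four hyperelliptic theta functions.
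\end{abstract}

\section{Introduction}

The Schlesinger equations \cite{S} govern the dependence on the singular points in the following inverse monodromy (Riemann--Hilbert) problem. Given distinct points $\l_0=0,\l_1,\dots,\l_n\in\C$ and $r\times r$ matrices $\La_0,\dots,\La_n,\La_\infty$, find a multivalued matrix function $\Psi(\l)$ such that\\
1) $\Psi$ is holomorphic and invertible away from these points;\\
2) near $\l_j$, a prescribed branch of $\Psi$ equals $G_j(\l)(\l-\l_j)^{\La_j}$, with $G_j$ holomorphic and invertible;\\
3) $\Psi(\l)\l^{-\La_\infty}\to I$ as $\l\to\infty$.\\
Such a function has monodromy matrices $M_j=e^{2\pi i\La_j}$ and satisfies the Fuchsian system
\begin{equation}\label{fuchs}
\f{d\Psi}{d\l}=A(\l)\Psi,\qquad A(\l)=\sum_{j=0}^n\f{A_j}{\l-\l_j}.
\end{equation}
When the points move and the matrices $\La_j$ stay fixed, the residues obey
\begin{equation}\label{sch}
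\f{\p A_k}{\p\l_j}=\f{[A_j,A_k]}{\l_j-\l_k}\quad(k\neq j),\qquad
\sum_{k=0}^nA_k=\La_\infty .
\end{equation}
The $\tau$-function \cite{JMU} of this system is defined, up to a constant factor, by
\begin{equation}\label{deftau}
\f{\p\ln\tau}{\p\l_j}=H_j,\qquad H_j=\sum_{k\neq j}\f{\tr A_jA_k}{\l_j-\l_k},\qquad j=1,\dots,n.
\end{equation}
For $r=2$ and poles $0,t,1,\infty$, system (\ref{sch}) reduces to the sixth Painlev\'e equation for the zero $y(t)$ of the $(12)$ entry of $A(\l)$:
\begin{multline}\label{P6}
y''=\f12\Big(\f1y+\f1{y-1}+\f1{y-t}\Big)y'^2-\Big(\f1t+\f1{t-1}+\f1{y-t}\Big)y'\\
+\f{y(y-1)(y-t)}{t^2(t-1)^2}\Big(\alpha+\beta\f t{y^2}+\gamma\f{t-1}{(y-1)^2}+\delta\f{t(t-1)}{(y-t)^2}\Big).
\end{multline}

A.~V.~Kitaev and D.~A.~Korotkin \cite{KK} solved the $2\times2$ problem with anti-diagonal monodromy matrices in hyperelliptic theta functions and computed its $\tau$-function. The same Riemann--Hilbert problem was solved independently in \cite{DIKZ}. For four poles one obtains the elliptic solutions of (\ref{P6}) studied by K.~Okamoto \cite{O} and N.~Hitchin \cite{H}. Korotkin \cite{Kor} extended the construction to quasi-permutation monodromy of any rank. In all these cases the monodromy group has an abelian subgroup of finite index, and this subgroup supplies the algebraic curve. A general monodromy group has no such subgroup. Moreover, outside the Picard parameters equation (\ref{P6}) is irreducible \cite{W,CL}, so a finite formula of this kind is not to be expected in general.

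Representations of a different kind are known for general monodromy: series of conformal blocks \cite{GIL,ILT} and Fredholm determinants \cite{GL,CGL}. They are assembled from solutions of auxiliary problems with three singular points. They become explicit when these auxiliary problems are hypergeometric, as in rank two and in the semi-degenerate case \cite{GIL2}.

In this paper we extend the theta-function method to arbitrary monodromy, at the price of one passage to the limit. No auxiliary problem has to be solved. Suppose for the moment that the eigenvalues of $\La_1,\dots,\La_n$ have real parts in $(-\f12,\f12)$, and order the poles by modulus. Put
\begin{equation}\label{introM}
\M_N(\l)=\f{\l_n^N+\l^NM_n}{\l_n^N+\l^N}\cdots\f{\l_1^N+\l^NM_1}{\l_1^N+\l^N}\,M_0,
\qquad \L_N:\ \det(\mu-\M_N(\l))=0 .
\end{equation}
Let $\Th$ and $U$ be the theta function and the Abel map of $\L_N$. Let $\Pi(P)$ be the eigenprojector of $\M_N$ at $P=(\l,\mu)$, and let $\infty_1,\dots,\infty_r$ be the points over infinity. We prove that
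\begin{equation}\label{introPsi}
\Psi(\l)=\lim_{N\to\infty}\sum_{a=1}^r\ \sum_{P\mapsto\l}
\f{\Th(\e)\,\Th(\e+\z+U(P)-U(\infty_a))}{\Th(\e+\z)\,\Th(\e+U(P)-U(\infty_a))}\,
e^{\Omega(P)-\Omega_a}\,\Pi(\infty_a)\Pi(P).
\end{equation}
Here $\e$ is the point of the Jacobian determined by the eigenvectors of $\M_N$. The vector $\z$ and the function $\Omega$ are the Abel image and the logarithmic potential of an explicit measure $\sigma$. This measure consists of $d\eta$, where $\eta=\f1{2\pi i}\ln\mu$, along the lifts of a cut through the poles, and of point masses at their ends. For non-generic monodromy, the data at the $N$th step are first perturbed by $O(1/N)$ to make the curve smooth.

For generic monodromy, with a natural choice of the integer parts of the exponents at infinity, the $\tau$-function is
\begin{equation}\label{introtau}
\tau=\lim_{N\to\infty}c_N\prod_{j=1}^n\l_j^{-\kappa_j}\,\f{\Th(\e+\z)}{\Th(\e)}
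\exp\Big\{\f12\int(\Omega-\eta\ln\l)\,d\sigma-\langle\z,\nabla\ln\Th(\e)\rangle\Big\}.
\end{equation}
The exponents $\kappa_j$ are explicit, and the normalizing constants $c_N$ do not depend on the poles. For the sixth Painlev\'e equation the curves are hyperelliptic, and $y(t)$ is a limit of quotients of four theta functions, see (\ref{yformula}).

The paper is arranged as follows. Section 2 states the problem precisely and introduces its regularization. In Section 3 we solve the regularized problem and prove (\ref{introPsi}). Section 4 contains the proof of (\ref{introtau}), and Section 5 treats the sixth Painlev\'e equation. The Appendix describes the equations which the approximants satisfy exactly.

Several of our tools are known. The factors in (\ref{introM}) have the form of I.~Krichever's local connection matrices of difference equations, whose continuous limit he related to monodromy matrices \cite{Kr}; see \cite{Sa} for $q$-difference equations. The factorization of functions of a rational matrix by Baker--Akhiezer functions is standard in finite-gap theory \cite{STS}, and has been applied to Toeplitz and Wiener--Hopf problems \cite{IJK,Ca,An}. In Section 4 we use the one-form of B.~Malgrange \cite{Mal,Be}. What is new, to our knowledge, is the use of the curves $\L_N$ for the Fuchsian problem and the resulting formulas for $\Psi$, $\tau$ and $y$.

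\section{The Schlesinger Equations and a Regularized Problem}

Let $r\ge2$, $n\ge 1$ and $0<|\l_1|<\dots<|\l_n|$. We fix the values of $\ln\l_j$; they range over a convex domain $\U\subset\C^n$. Choose a smooth real function $\varphi(x)$ which equals $\arg\l_j$ near $x=\ln|\l_j|$ and is locally constant for large $|x|$. Let $\Sigma$ be the arc $\arg\l=\varphi(\ln|\l|)$, oriented from $0$ to $\infty$, with its end points included. Off $\Sigma$ we use the branch $\varphi<\arg\l<\varphi+2\pi$. The subscripts $+$ and $-$ denote boundary values on the left bank ($\arg\l=\varphi$) and on the right bank.

Near $\l_j$, $j\geq1$, we use the coordinate and the disc
$$
\xi_j=\f1{2\pi i}\ln\f{\l}{\l_j},\qquad D_j=\{|\xi_j|<\rho\}.
$$
The radius $\rho$ is so small that $\Sigma\cap D_j$ lies on the imaginary $\xi_j$-axis and the ranges of $|\l|$ on the closed discs are disjoint. We put $D_j^\pm=D_j\cap\{\pm\re\xi_j>0\}$ and take $-\f\pi2\le\arg\xi_j\le\f{3\pi}2$.

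The {\it data} are matrices $\La_0,\dots,\La_n,\La_\infty$ such that, with $M_j=e^{2\pi i\La_j}$ and $C_j=M_j\cdots M_1M_0$,
\begin{equation}\label{data}
e^{2\pi i\La_\infty}=C_n,\qquad \tr\La_\infty=\sum_{j=0}^n\tr\La_j .
\end{equation}
The inverse monodromy problem asks for a function $\Psi$, holomorphic and invertible off $\Sigma$, with the following properties:
\begin{itemize}
\item[(a)] $\Psi_-=\Psi_+C_j$ on the part of $\Sigma$ between $\l_j$ and $\l_{j+1}$, where $0\le j\le n$ and $\l_{n+1}=\infty$;
\item[(b)] $\Psi\l^{-\La_0}$ and its inverse are bounded near $0$, and $\Psi\l^{-\La_\infty}\to I$ as $\l\to\infty$;
\item[(c)] $\Psi=G_j\xi_j^{\La_j}$ in $D_j^+$ and $\Psi=G_j\xi_j^{\La_j}C_{j-1}$ in $D_j^-$, with $G_j$ holomorphic and invertible in $D_j$.
\end{itemize}
We use the following classical facts \cite{JMU,Mi,Mal}. The solution is unique. Solvability is an open condition, and $\Psi$ depends holomorphically on the data and on the poles. It satisfies (\ref{fuchs}) and (\ref{sch}), with $A_j$ conjugate to $\La_j$. If the problem is solvable at one point of $\U$, then $\tau$ extends holomorphically to $\U$, and the problem is solvable wherever $\tau\neq0$.

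\begin{remark}\label{general}\rm
A matrix is {\it non-resonant} if no two of its eigenvalues differ by a nonzero integer. Every Fuchsian system with non-resonant residues arises in the way just described. Indeed, after a M\"obius transformation $0$ and $\infty$ are regular points and the poles have distinct moduli, and one takes $\La_0=\La_\infty=0$. Every monodromy representation also arises, with $\La_0=0$, if one allows an apparent singularity at infinity with an integer diagonal matrix $\La_\infty$. This is the theorem of Plemelj and Birkhoff, see \cite{AB}.
\end{remark}

Fix an integer $m\ge1$ such that the eigenvalues of $\La_1/m,\dots,\La_n/m$ have real parts in $(-\f12,\f12)$. Put $M_j^{1/m}=e^{2\pi i\La_j/m}$ and
\begin{equation}\label{MN}
R_j(u)=\Big(\f{I+uM_j^{1/m}}{1+u}\Big)^m,\qquad u_j=\Big(\f\l{\l_j}\Big)^N,\qquad
\M_N(\l)=R_n(u_n)\cdots R_1(u_1)M_0 .
\end{equation}
For $m=1$ this is (\ref{introM}). The integer $N$ is always assumed to be large. On $\Sigma\cap D_j$ we have $u_j>0$, and on the rest of $\Sigma$ either $u_j$ or $u_j^{-1}$ is exponentially small in $N$. Hence $\M_N$ is holomorphic and invertible near $\Sigma$.

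The {\it regularized problem} asks for a function $\Psi_N$ which is holomorphic and invertible off $\Sigma$, satisfies (b), and has continuous invertible boundary values with
\begin{equation}\label{jumpN}
\Psi_{N-}=\Psi_{N+}\M_N\qquad\hbox{on }\Sigma\setminus\{0,\infty\}.
\end{equation}
By Liouville's theorem it has at most one solution.

\begin{proposition}\label{conv}
Suppose that $\Psi$ exists. Then $\Psi_N$ exists for all large $N$, and
$$
\Psi_N=\big(I+O(1/N)\big)\Psi\ \ \hbox{outside the discs }|\xi_j|<\rho/2,\qquad
\Psi_N'\Psi_N^{-1}=A+O(1/N)\ \ \hbox{on }\p D_j .
$$
On compact subsets of $\C\setminus\{0\}$, up to both banks of $\Sigma$, the matrices $\Psi_N^{\pm1}$ and $\Psi_N'$ are bounded by a power of $N$. The estimates are locally uniform in the data and in the poles.
\end{proposition}
{\it Proof.} For $|\re\theta|<\f12$ put
$$
F_+(w)=\f{\Gamma(\f12+w+\theta)}{\Gamma(\f12+w)},\qquad
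F_-(w)=e^{\pi i\theta}\f{\Gamma(\f12-w)}{\Gamma(\f12-w-\theta)} .
$$
The function $F_\pm$ is holomorphic and nonzero for $\pm\re w\ge0$. The reflection formula and Stirling's formula give
\begin{equation}\label{F}
F_-=F_+\,\f{1+e^{2\pi i(w+\theta)}}{1+e^{2\pi iw}}\quad(\re w=0),\qquad
F_\pm(w)=w^\theta\big(1+O(1/w)\big).
\end{equation}
The estimate is locally uniform in $\theta$, so we may substitute the matrix $\La_j/m$ for $\theta$. Note that $u_j=e^{2\pi iN\xi_j}$.

Let $\chi$ be a smooth cut-off function, equal to $1$ near $\l_j$ and supported in $|\xi_j|<\rho/2$. Define $\Psi^0$ to be $\Psi$ outside the discs. In $D_j^\pm$ define it by the formulas (c), with $\xi_j^{\La_j}$ replaced by
$$
(1-\chi)\,\xi_j^{\La_j}+\chi\,N^{-\La_j}F_\pm(N\xi_j)^m .
$$
Where $\chi\ne1$, this expression equals $(I+O(1/N))\xi_j^{\La_j}$. Therefore $\Psi^0$ is invertible, the matrices $(\Psi^0)^{\pm1}$ are bounded in the discs by a power of $N$, and $\bar\p\Psi^0(\Psi^0)^{-1}=O(1/N)$.

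By (\ref{F}), the jump $J^0=(\Psi^0_+)^{-1}\Psi^0_-$ equals $R_j(u_j)C_{j-1}$ where $\chi=1$. Elsewhere it is exponentially close to the constant jump of $\Psi$. Regard $\varepsilon=(J^0)^{-1}\M_N-I$ on $\Sigma$ as a function of $|\l|$. It is exponentially small together with its derivative. Near $0$ and $\infty$, both $\varepsilon$ and $d\varepsilon/d\ln|\l|$ are $O(N|\l/\l_1|^N)$ and $O(N|\l_n/\l|^N)$, respectively. The function
$$
\Psi^1=\Psi^0\Big(I+\f{\arg\l-\varphi}{2\pi}\,\varepsilon\Big)
$$
satisfies (b) and (\ref{jumpN}) exactly, and
$$
\beta=\bar\p\Psi^1(\Psi^1)^{-1}=O\big(N^{-1}(1+|\l|)^{-3}\big).
$$
Hence the equation
$$
S(\l)=I-\f1\pi\iint_\C\f{S(\l')\beta(\l')}{\l-\l'}\,d^2\l'
$$
can be solved by iteration in bounded continuous functions. Its solution satisfies $\bar\p S=-S\beta$, $S=I+O(1/N)$ and $S(\infty)=I$. Thus $\Psi_N=S\Psi^1$ solves the regularized problem, and the estimates for $\Psi_N^{\pm1}$ follow.

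Finally, $\M_N^{\pm1}$ are holomorphic and bounded within a distance of order $1/N$ from $\Sigma$. In a fixed neighborhood of $\Sigma\cap\p D_j$ they are exponentially close to locally constant matrices. Relation (\ref{jumpN}) continues $\Psi_N$ across both banks into these regions, and Cauchy's inequality gives the estimates for $\Psi_N'$.\hfill$\Box$

\section{Solutions of the Schlesinger System with Arbitrary Monodromy}

The matrix $\mathcal P(\l)=\prod_j(1+u_j)^m\,\M_N(\l)$ is a polynomial of degree $d=mnN$. By the discriminant of a matrix we mean that of its characteristic polynomial. The discriminant of $\mathcal P(\l)$ has degree at most $d\,r(r-1)$.

We call the data {\it admissible}, for given $N$ and given poles, if this discriminant has $d\,r(r-1)$ distinct zeros and none of them lies on $\Sigma$. We call the data {\it generic} if, for each $j=1,\dots,n$, the discriminant of
\begin{equation}\label{local}
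(I+uM_j^{1/m})^mC_{j-1}
\end{equation}
has $m\,r(r-1)$ distinct zeros $u$ and none of them lies in $[0,\infty)$. Genericity involves neither $N$ nor the poles.

\begin{lemma}\label{generic}
{\rm(i)} Almost all $(\La_0,\dots,\La_n)$ are generic.\\
{\rm(ii)} Generic data are admissible for all large $N$, uniformly on compact subsets of $\U$.\\
{\rm(iii)} For fixed $N$ and fixed poles, any data with non-resonant $\La_0$ are a limit of admissible data.
\end{lemma}
{\it Proof.} Write $\mathcal P=\mathcal Q(x)M_0$ with $x=\l^N$. For almost all $\La_1,\dots,\La_n$, the matrix $\mathcal Q(x)$ has corank one at each zero of its determinant. Then, for almost all $M_0$, the matrix $\mathcal P$ has simple spectrum at these zeros and at $x=0$, and so has its leading coefficient.

Where $\det\mathcal Q\ne0$, the map $(x,M_0)\mapsto\mathcal Q(x)M_0$ is a submersion, already in the variable $M_0$. The discriminant defines a reduced hypersurface in the space of matrices. By Sard's theorem, for almost all $M_0$ the curve $x\mapsto\mathcal Q(x)M_0$ meets this hypersurface transversally at smooth points, and does not meet it when $x$ lies on a given real arc.

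Near data with non-resonant $\La_0$, the matrices $\La_1,\dots,\La_n,\La_\infty$ can be varied freely, and $\La_0$ is then determined by (\ref{data}). The preimage of a null set under the exponential map is a null set. This proves (iii). The same argument applied to (\ref{local}) proves (i).

For $u_j$ in a compact subset of $\C\setminus\{0\}$, the matrix $(1+u_j)^m\M_N$ converges to (\ref{local}). By Hurwitz's theorem, the discriminant of $\mathcal P$ has $m\,r(r-1)$ simple zeros $x$ of order $\l_j^N$ for each $j$, and the corresponding $\l$ are not on $\Sigma$. These are all of its zeros, which proves (ii).\hfill$\Box$
\vskip0.3cm

Let the data be admissible. Consider the curve $\det(\nu-\mathcal P(\l))=0$, completed by $r$ points over infinity. It is smooth, since the zeros of the discriminant are simple. It is irreducible, since two components would meet at a zero of their resultant. We denote it by $\L=\L_N$. It has $d\,r(r-1)$ simple ramification points, so its genus is
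$$
g=\tfrac12(r-1)(rd-2).
$$
The function $\mu=\nu\prod_j(1+u_j)^{-m}$ on $\L$ is the eigenvalue of $\M_N$.

The arc $\Sigma$ has $r$ disjoint lifts $\Sigma_b$, going from $0_b$ to $\infty_b$. Cut $\L$ along a canonical basis of cycles $(a_k,b_k)$ which avoid these lifts. Let $dU_k$ be the holomorphic differentials with $\oint_{a_j}dU_k=\delta_{jk}$, and let $\mathbf B$ be the matrix of their $b$-periods. Let $U$ be the Abel map on the cut surface, $K$ the vector of Riemann constants, and
$$
\Th(\z)=\sum_{\mathbf k\in\Z^g}\exp\{\pi i\langle\mathbf{Bk},\mathbf k\rangle+2\pi i\langle\z,\mathbf k\rangle\}.
$$
The prime form \cite{Fay} is normalized by $E(P,Q)\sim(x_P-x_Q)/\sqrt{dx_P\,dx_Q}$ in a local parameter $x$.

Since $\L$ is smooth, the matrix $\nu-\mathcal P$ has corank one everywhere on it. So there are locally holomorphic, nowhere vanishing right and left eigenvectors $v(P)$ and $l(P)$. The number $l(P)v(P)$ is proportional to $\p_\nu\det(\nu-\mathcal P)$. It has simple zeros at the ramification points and no other zeros. The eigenprojector is
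$$
\Pi(P)=\f{v(P)\,l(P)}{l(P)v(P)} .
$$
If $Q$ lies in an unramified fiber, then $P\mapsto l(Q)v(P)$ vanishes at the other $r-1$ points of this fiber, and not at $Q$. Let $D_Q$ be its divisor of zeros with these $r-1$ points subtracted once.

\begin{lemma}\label{lemmae}
The divisor $D_Q$ has degree $g$. The vector
\begin{equation}\label{e}
\e=U(Q)-U(D_Q)-K
\end{equation}
is independent of $Q$ modulo periods, and $\Th(\e)\ne0$. The divisor of zeros of $P\mapsto\Th(\e+U(P)-U(Q))$ is $D_Q$.
\end{lemma}
{\it Proof.} The divisor $D_Q-Q$ is the divisor of a linear form in $v$ minus a fiber. Hence its class does not depend on $Q$. Let $F$ be a meromorphic function with divisor $\ge Q-D_Q$, and consider the row vector
\begin{equation}\label{row}
\psi_F(\l)=\sum_{P\mapsto\l}F(P)\,l(Q)\Pi(P).
\end{equation}
The summand has at most simple poles at the ramification points, and these cancel in the sum. It has no other poles and vanishes on the fiber through $Q$. Hence $\psi_F=0$. Since
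\begin{equation}\label{back}
\psi_F(\l)\,v(P)=F(P)\,l(Q)v(P),
\end{equation}
we get $F=0$. By the Riemann--Roch theorem, a linear form in $v$ has at most $g-1+r$ zeros. The same holds for $l$. The two numbers add up to the number of zeros of $lv$, which is $2g-2+2r$. So $D_Q-Q$ has degree $g-1$ and is not equivalent to an effective divisor. The remaining assertions are Riemann's vanishing theorem.\hfill$\Box$
\vskip0.3cm

The matrices $M_0$ and $C_n$ have simple spectrum. We can therefore write
$$
\La_0=\sum_b\theta_b^0\,\Pi(0_b),\qquad \La_\infty=\sum_b\theta_b^\infty\,\Pi(\infty_b).
$$
Near $\Sigma_b$, let $\eta$ be the branch of $\f1{2\pi i}\ln\mu$ with $\eta(0_b)=\theta_b^0$. Near $\infty_b$, let $\eta^\infty$ be the branch with $\eta^\infty(\infty_b)=\theta_b^\infty$. The matrices
$$
X(\l)=\sum_{P\mapsto\l}\eta(P)\Pi(P),\qquad X^\infty(\l)=\sum_{P\mapsto\l}\eta^\infty(P)\Pi(P)
$$
are holomorphic branches of $\f1{2\pi i}\ln\M_N$ near $\Sigma$ and near $\infty$, respectively. We have $X=\La_0+O(\l^N)$ at $0$ and $X^\infty=\La_\infty+O(\l^{-N})$ at $\infty$. Since $N$ is large, it follows that
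\begin{equation}\label{ends}
\l^{X}\l^{-\La_0}\to I\quad(\l\to0),\qquad \l^{X^\infty}\l^{-\La_\infty}\to I\quad(\l\to\infty).
\end{equation}

Define a complex measure on $\L$ by
\begin{equation}\label{sigma}
\sigma=\sum_{b=1}^r\Big(\theta_b^0\,\delta_{0_b}+d\eta\big|_{\Sigma_b}-\theta_b^\infty\,\delta_{\infty_b}\Big).
\end{equation}
Its mass on each $\Sigma_b$ is an integer. Along $\Sigma$, the function $\f1{2\pi i}\ln\det R_j(u_j)$ changes by $\tr\La_j$. By (\ref{data}), this gives $\tr X=\tr X^\infty$, so the total mass of $\sigma$ is zero. Put
\begin{equation}\label{zOmega}
\z=\int U(Q)\,d\sigma(Q),\qquad d\Omega(P)=\int d_P\ln E(P,Q)\,d\sigma(Q),\qquad
\Omega_a=\lim_{P\to\infty_a}\big(\Omega(P)-\theta_a^\infty\ln\l\big).
\end{equation}
The additive constant in $\Omega$ plays no role.

\begin{lemma}\label{lemmaO}
The function $e^\Omega$ is holomorphic and nonzero on the cut surface outside the arcs $\Sigma_b$. It is unchanged along $a_k$ and is multiplied by $e^{2\pi iz_k}$ along $b_k$. The function $e^\Omega\l^{-\eta}$ is holomorphic and nonzero near $\Sigma_b\setminus\{\infty_b\}$, and so is $e^\Omega\l^{-\eta^\infty}$ near $\infty_b$.
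\end{lemma}
{\it Proof.} The form $d\Omega$ is a superposition of normalized differentials of the third kind, and its period around each $\Sigma_b$ lies in $2\pi i\Z$. This gives the first two assertions.

Near $\Sigma_b$ use a coordinate $x$ which is a fractional linear function of $\l$, finite on $\Sigma$. Then $\ln E(P,Q)$ differs from $\ln(x_P-x_Q)$ by a holomorphic function. Suppose first that $\eta=\eta^\infty$. Integration by parts gives, modulo holomorphic functions,
$$
\Omega\equiv\int_{\Sigma_b}\f{\eta(x')\,dx'}{x-x'}\equiv\eta(x)\ln\f{x-x(0_b)}{x-x(\infty_b)}\equiv\eta\ln\l .
$$
In general $\sigma$ has the additional integer mass $\eta-\eta^\infty$ at $\infty_b$, which produces the stated change of exponent there.\hfill$\Box$
\vskip0.3cm

We use the abbreviation
\begin{equation}\label{fPQ}
f(P,Q)=\f{\Th(\e)\,\Th(\e+\z+U(P)-U(Q))}{\Th(\e+\z)\,\Th(\e+U(P)-U(Q))} .
\end{equation}

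\begin{theorem}\label{exact}
For admissible data, the regularized problem is solvable if and only if $\Th(\e+\z)\ne0$. Its solution is
\begin{equation}\label{PsiN}
\Psi_N(\l)=\sum_{a=1}^r\ \sum_{P\mapsto\l}f(P,\infty_a)\,e^{\Omega(P)-\Omega_a}\,\Pi(\infty_a)\Pi(P).
\end{equation}
The matrix $\Psi_N\l^{-X}$ is holomorphic and invertible near $\Sigma\setminus\{\infty\}$, and so is $\Psi_N\l^{-X^\infty}$ near $\infty$.
\end{theorem}
{\it Proof.} Call a single-valued function $F$ on $\L\setminus\bigcup_b\Sigma_b$ a {\it Baker--Akhiezer function} if $Fe^{-\Omega}$ is locally meromorphic on all of $\L$. By its divisor we mean that of $Fe^{-\Omega}$. These functions are the meromorphic sections of a line bundle of degree zero, with the multipliers given by Lemma \ref{lemmaO}. By Riemann's theorem and (\ref{e}), a nonzero Baker--Akhiezer function with divisor $\ge Q-D_Q$ exists if and only if $\Th(\e+\z)=0$. If $\Th(\e+\z)\ne0$, then $f(P,Q)e^{\Omega(P)}$ is a Baker--Akhiezer function with divisor $\ge-D_Q$, and it is the only one up to a factor.

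Let $F$ be a Baker--Akhiezer function with divisor $\ge-D_{\infty_a}$, and form the row (\ref{row}) with $Q=\infty_a$. As before, $\psi_F$ is holomorphic off $\Sigma$. We have $\Pi(P)\l^{-X}=\l^{-\eta(P)}\Pi(P)$. Hence, by Lemma \ref{lemmaO}, the row $\psi_F\l^{-X}$ is holomorphic near $\Sigma\setminus\{\infty\}$, and $\psi_F\l^{-X^\infty}$ is holomorphic near $\infty$. In particular, $\psi_F$ has the jump (\ref{jumpN}). The product $Fe^{-\Omega}\,l(\infty_a)v$ vanishes at $\infty_b$ for $b\ne a$. Therefore
$$
\psi_F\l^{-X^\infty}\big|_{\l=\infty}=e^{\Omega_a}\,(Fe^{-\Omega})(\infty_a)\;l(\infty_a).
$$

Suppose that $\Th(\e+\z)\ne0$. Then the matrix (\ref{PsiN}) has the required jump and holomorphy properties, and $\Psi_N\l^{-X^\infty}$ equals $\sum_a\Pi(\infty_a)=I$ at infinity. To prove invertibility, put
$$
\Delta(\l)=\l^{\tr\La_0}\exp\int_\Sigma\ln(\l-\l')\,d\tr X(\l').
$$
By the computation in Lemma \ref{lemmaO}, the function $\Delta\l^{-\tr X}$ is holomorphic and nonzero near $\Sigma$. So $\det\Psi_N/\Delta$ is holomorphic on the sphere and nonzero at infinity, and hence is a nonzero constant. Condition (b) now follows from (\ref{ends}).

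Suppose that $\Th(\e+\z)=0$ and that a solution $\Psi_N$ exists. Take $F\ne0$ with divisor $\ge\infty_1-D_{\infty_1}$. The row $\psi_F\Psi_N^{-1}$ has no jump, is bounded at $0$, and tends to zero at infinity. Thus $\psi_F=0$, which contradicts (\ref{back}).\hfill$\Box$
\vskip0.3cm

We can now solve the original problem.

\begin{theorem}\label{main}
Suppose that the inverse monodromy problem {\rm(a)--(c)} has a solution $\Psi$.\\
{\rm(i)} If the data are generic, then for all large $N$ they are admissible and $\Th(\e+\z)\ne0$. With $\Psi_N$ given by {\rm(\ref{PsiN})},
\begin{equation}\label{limit}
\Psi(\l)=\Psi_N(\l)+O(1/N),\qquad
A_j=\f1{2\pi i}\oint_{\p D_j}\Psi_N'\Psi_N^{-1}d\l+O(1/N)\quad(1\le j\le n),
\end{equation}
locally uniformly in $\l\notin\Sigma$ and in the poles.\\
{\rm(ii)} For arbitrary data with non-resonant $\La_0$, formulas {\rm(\ref{limit})} hold if $\Psi_N$ is computed from any admissible data within distance $1/N$ of the given ones. Such data exist.
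\end{theorem}
{\it Proof.} Lemma \ref{generic} provides admissibility in both cases. By Proposition \ref{conv}, the regularized problem is solvable and its solution satisfies (\ref{limit}). By Theorem \ref{exact}, this solution is (\ref{PsiN}). In case (ii) we also use the uniformity of Proposition \ref{conv} in the data, and the holomorphic dependence of $\Psi$ on the data.\hfill$\Box$

\begin{remark}\rm
The remaining residue is $A_0=\La_\infty-A_1-\dots-A_n$. By Remark \ref{general}, the theorem covers every monodromy representation, and every solution of the Schlesinger equations with non-resonant residues.
\end{remark}

\section{Tau Function of the General Solution}

Let $\La_0,\dots,\La_n$ be generic. The matrix $R_j(u)C_{j-1}$ is then invertible and has simple spectrum for $0\le u\le\infty$. It runs from $C_{j-1}$ to $C_j$. Put $X_0=\La_0$, and let $X_j$ be obtained from $X_{j-1}$ by continuing $\f1{2\pi i}\ln\big(R_j(u)C_{j-1}\big)$ from $u=0$ to $u=\infty$. Define
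\begin{equation}\label{kappa}
\kappa_j=\tfrac12\tr\La_j^2-\tfrac14\tr\big(X_j^2-X_{j-1}^2\big).
\end{equation}
The monodromy determines the eigenvalues of $\La_\infty$ only modulo integers. In this section we fix them by taking $\La_\infty=X_n$. Then $X^\infty=X$, the measure $\sigma$ has mass zero on each $\Sigma_b$, and $\Omega-\eta\ln\l$ is holomorphic near each $\Sigma_b$.

\begin{theorem}\label{thtau}
Let the data be generic, with $\La_\infty=X_n$. Suppose that the inverse monodromy problem is solvable at a point $\{\l_j^\circ\}$ of $\U$. Put
\begin{equation}\label{tauN}
\tau_N=\prod_{j=1}^n\l_j^{-\kappa_j}\,\f{\Th(\e+\z)}{\Th(\e)}\,
\exp\Big\{\f12\int(\Omega-\eta\ln\l)\,d\sigma-\langle\z,\nabla\ln\Th(\e)\rangle\Big\},
\end{equation}
where the cycles on $\L_N$ are transported continuously with the poles. Then
$$
\f{\tau(\{\l_j\})}{\tau(\{\l_j^\circ\})}=\f{\tau_N(\{\l_j\})}{\tau_N(\{\l_j^\circ\})}+O(1/N)
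$$
uniformly on compact subsets of $\U$, including at the zeros of $\tau$.
\end{theorem}
{\it Proof.} The curve depends on the poles in a complicated way. To avoid differentiating it, we switch the jump on gradually while the curve stays fixed.

For $s\in\C$ replace $\eta,X,\sigma,\z,\Omega$ by their multiples by $s$. If $\Th(\e+s\z)\ne0$, the proof of Theorem \ref{exact} gives a matrix $\Psi_s$, holomorphic and invertible off $\Sigma$, such that
\begin{equation}\label{factor}
\Psi_s=\Phi_sJ_s,\qquad J_s=e^{sY},\qquad Y=X\ln\l ,
\end{equation}
with $\Phi_s$ holomorphic and invertible near $\Sigma$. At $s=1$ we have $\Psi_s=\Psi_N$.

Let $\mathcal C$ be a closed contour which surrounds $\Sigma$ closely on the sphere and runs from $0$ towards $\infty$ along the left bank. For a constant vector field $\delta$ in the variables $s,\ln\l_1,\dots,\ln\l_n$, define the Malgrange form
\begin{equation}\label{omega}
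\omega(\delta)=\f1{2\pi i}\oint_{\mathcal C}\tr\big(\Psi_s^{-1}d\Psi_s\;J_s^{-1}\delta J_s\big).
\end{equation}
Here $d$ is the differential in $\l$. For fixed $N$, small changes of the poles can be made with $\mathcal C$ fixed, and all our objects depend on them holomorphically. Put
$$
T(s)=\f{\Th(\e+s\z)}{\Th(\e)}\exp\Big\{\f{s^2}2\int(\Omega-\eta\ln\l)\,d\sigma-s\langle\z,\nabla\ln\Th(\e)\rangle\Big\}.
$$
We need two exact identities.

\begin{lemma}\label{ds}
$\p_s\ln T=\omega(\p_s)$.
\end{lemma}
{\it Proof.} Let $Q$ lie in an unramified fiber over a point off $\Sigma$. As a function of $P$, the quotient
$$
\f{l(Q)\,\Psi_s^{-1}(\l(Q))\,\Psi_s(\l(P))\,v(P)}{l(Q)v(P)}
$$
is a Baker--Akhiezer function for $s\Omega$. Its divisor is $\ge-D_Q$, because the numerator vanishes at the other points of the fiber through $Q$. It equals $1$ at $P=Q$. So it coincides with $f(P,Q)e^{s\Omega(P)-s\Omega(Q)}$, where $\z$ is replaced by $s\z$ in (\ref{fPQ}). Differentiating at $P=Q$, we obtain
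\begin{equation}\label{diag}
\tr\big(\Pi\,\Psi_s^{-1}d\Psi_s\big)=\langle\nabla\ln\Th(\e+s\z)-\nabla\ln\Th(\e),\,dU\rangle+s\,d\Omega .
\end{equation}
To get $\omega(\p_s)$, multiply (\ref{diag}) by $\f1{2\pi i}\eta\ln\l$ and integrate over the lifts $\mathcal C_b$ of $\mathcal C$. For any function $h$ holomorphic near the arcs $\Sigma_b$,
$$
\f1{2\pi i}\sum_b\oint_{\mathcal C_b}\eta\ln\l\;dh=-\sum_b\int_{\Sigma_b}\eta\,dh=\int h\,d\sigma .
$$
Apply this to $h=U_k$ and to $h=\Omega-\eta\ln\l$. The remaining integral of $\eta\ln\l\,d(\eta\ln\l)$ vanishes, since $\eta\ln\l$ is single-valued on $\mathcal C_b$.\hfill$\Box$
\vskip0.3cm

The second identity is the known formula for the differential of the Malgrange form \cite{Mal,Be}. We include its proof to fix the signs.

\begin{lemma}\label{curv}
Put $\epsilon_k=J_s^{-1}\delta_kJ_s$. Then
$$
\delta_1\omega(\delta_2)-\delta_2\omega(\delta_1)=\f1{2\pi i}\oint_{\mathcal C}\tr(\epsilon_2\,d\epsilon_1).
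$$
\end{lemma}
{\it Proof.} Omit the index $s$, and put $\mathcal A=d\Psi\,\Psi^{-1}$, $p_k=\delta_k\Psi\,\Psi^{-1}$ and $q_k=\delta_k\Phi\,\Phi^{-1}$. Then $\epsilon_k=\Psi^{-1}(p_k-q_k)\Psi$. The quantities $\mathcal A$ and $p_k$ are holomorphic on one side of $\mathcal C$, and the $q_k$ are holomorphic on the other side. By Cauchy's theorem, $\omega(\delta_k)=-\f1{2\pi i}\oint\tr\mathcal Aq_k$. We have
$$
\delta_k\mathcal A=dp_k+[p_k,\mathcal A],\qquad \delta_1q_2-\delta_2q_1=[q_1,q_2].
$$
Hence the left-hand side equals
\begin{equation}\label{both}
-\f1{2\pi i}\oint_{\mathcal C}\tr\Big(q_2\,dp_1-q_1\,dp_2+\mathcal A\big([q_1,q_2]-[p_1,q_2]-[q_1,p_2]\big)\Big).
\end{equation}
On the other hand,
$$
\tr(\epsilon_1d\epsilon_2)=\tr\big((p_1-q_1)\,d(p_2-q_2)+\mathcal A\,[p_1-q_1,\,p_2-q_2]\big).
$$
After dropping the terms which are holomorphic on one side of $\mathcal C$, we see that $-\f1{2\pi i}\oint\tr(\epsilon_1d\epsilon_2)$ also equals (\ref{both}). An integration by parts completes the proof.\hfill$\Box$
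\vskip0.3cm

From now on let $\delta=\l_j\,\p/\p\l_j$. The two lemmas give
$$
\p_s\big(\omega(\delta)-\delta\ln T\big)=\f1{2\pi i}\oint_{\mathcal C}\tr\big(J_s^{-1}\delta J_s\,dY\big).
$$
The right-hand side is an entire function of $s$, and both $\omega(\delta)$ and $\delta\ln T$ vanish at $s=0$. If $T(1)\ne0$, we integrate along a path from $0$ to $1$ which avoids the zeros of $T$, and obtain
\begin{equation}\label{key}
\delta\ln T(1)=\omega(\delta)\big|_{s=1}-\f1{2\pi i}\int_0^1ds\oint_{\mathcal C}\tr\big(J_s^{-1}\delta J_s\,dY\big).
\end{equation}
The solutions $\Psi_s$ with $s\ne1$ do not appear in (\ref{key}), so we need no estimates for them.

We now let $N\to\infty$, with the poles in a compact subset of $\U$ on which $\tau\ne0$. The sign $\approx$ means equality up to terms exponentially small in $N$. Deform $\mathcal C$ to two fixed small circles around $0$ and $\infty$, joined by the two banks of $\Sigma$. On this contour $X$ is bounded. All other factors are bounded by powers of $N$, by Proposition \ref{conv}.

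Put $\D=\l\,d/d\l$. On $\Sigma\cap D_j$ the matrix $\M_N$ depends only on $\l/\l_j$, up to exponentially small terms. On the rest of the contour its dependence on $\l_j$ is exponentially small. Hence $\delta X\approx-\D X$ on $\Sigma\cap D_j$, and $\delta X\approx0$ elsewhere. So only $\Sigma\cap D_j$ contributes to (\ref{key}). There $\delta Y\approx X-\D Y$, and since $X$ commutes with $Y$,
$$
J_s^{-1}\delta J_s\approx sX-b_s,\qquad\hbox{where}\quad b_s=J_s^{-1}\D J_s .
$$
Write $\int'h$ for $\f1{2\pi i}\int h\,d\l/\l$ taken over the two banks of $\Sigma\cap D_j$, oriented as $\mathcal C$. This integral vanishes if $h$ has the same values on both banks.

Let $a=\Psi_N^{-1}\D\Psi_N$. By (\ref{factor}), $a=b_1+c$, where $c=J_1^{-1}(\Phi_1^{-1}\D\Phi_1)J_1$. The functions $\tr c^2$ and $\tr cX$ have no jump on $\Sigma$. Moreover, $\tr b_1X=\tr X\D Y$ and $2\tr ab_1=\tr(a^2+b_1^2-c^2)$. Therefore
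$$
\omega(\delta)\big|_{s=1}\approx\int'\tr a(X-b_1)=\int'\tr\Big(-\f12a^2-\f12b_1^2+X\D Y\Big).
$$
Next, $\p_sb_s=\D Y+[b_s,Y]$, so that $\p_s\tr b_s^2=2\tr b_s\D Y$. Hence the double integral in (\ref{key}), with its factor $\f1{2\pi i}$, is
$$
\approx\int_0^1ds\int'\tr\big((sX-b_s)\D Y\big)=\int'\tr\Big(\f12X\D Y-\f12b_1^2\Big).
$$
The terms with $b_1^2$ cancel, and we are left with
\begin{equation}\label{two}
\delta\ln T(1)\approx-\f12\int'\tr a^2+\f12\int'\tr X\D Y .
\end{equation}

In the first integral, move each bank to the adjacent half of the circle $\p D_j$. The circle is then traversed clockwise. By Proposition \ref{conv}, the first term of (\ref{two}) equals
$$
\f1{4\pi i}\oint_{\p D_j}\l\tr A(\l)^2\,d\l+O(1/N)=\l_jH_j+\f12\tr\La_j^2+O(1/N),
$$
where $\p D_j$ has its usual orientation. In the second integral, $\tr X\D Y=\tr X^2+\ln\l\,\tr X\D X$, and $\ln\l$ is larger by $2\pi i$ on the right bank. At the two ends of $\Sigma\cap D_j$ we have $X\approx X_{j-1}$ and $X\approx X_j$. So the second term of (\ref{two}) is $\approx-\f14\tr(X_j^2-X_{j-1}^2)$. By (\ref{kappa}) and (\ref{tauN}),
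$$
\f{\p\ln\tau_N}{\p\l_j}=H_j+O(1/N).
$$

The set $\{\tau\ne0\}\subset\U$ is connected, so integration proves the theorem on its compact subsets. By Lemma \ref{generic}(ii), the function $\tau_N$ is holomorphic near any compact convex subset of $\U$ when $N$ is large. The estimate extends across the zeros of $\tau$ by the maximum principle, applied to small discs whose boundaries avoid these zeros.\hfill$\Box$

\begin{remark}\rm
Any other choice of $\La_\infty$ differs from $X_n$ by integer shifts of the eigenvalues. The two solutions are related by a Schlesinger transformation. The ratio of their $\tau$-functions is a finite determinant formed from the coefficients of the expansion of $\Psi$ at infinity \cite{JM}, and these coefficients are determined by Theorem \ref{main}.
\end{remark}

\section{Hyperelliptic Case and the Painlev\'e VI Equation}

Put $r=n=2$, $\l_1=t$ and $\l_2=1$, with $0<|t|<1$. Let $\La_j$ have the eigenvalues $\pm\theta_j/2$, and let $\La_\infty=\mathrm{diag}(-\theta_\infty/2,\,\theta_\infty/2)$. Then
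\begin{equation}\label{A12}
A_{12}(\l)=\f{k\,(\l-y)}{\l(\l-t)(\l-1)},
\end{equation}
and $y(t)$ solves (\ref{P6}) with the parameters \cite{JM}
$$
\alpha=\f{(\theta_\infty-1)^2}2,\qquad\beta=-\f{\theta_0^2}2,\qquad
\gamma=\f{\theta_2^2}2,\qquad\delta=\f{1-\theta_1^2}2 .
$$

The curve $\L_N$ is hyperelliptic of genus $2mN-1$. If $|\re\theta_1|<1$ and $|\re\theta_2|<1$, we may take $m=1$. In terms of the traces $p_j=\tr M_j$, $p_{jk}=\tr M_jM_k$ and $p_\infty=\tr C_2$, the curve is then
\begin{equation}\label{curve6}
w^2=(p_0+p_{01}u_1+p_{02}u_2+p_\infty u_1u_2)^2-4(1+p_1u_1+u_1^2)(1+p_2u_2+u_2^2),
\end{equation}
where $u_1=(\l/t)^N$ and $u_2=\l^N$. In this case the data are generic if each of the polynomials
$$
(p_0+p_{01}u)^2-4(1+p_1u+u^2),\qquad(p_{01}+p_\infty u)^2-4(1+p_2u+u^2)
$$
has two distinct roots outside $[0,\infty)$. For $\theta_0,\theta_\infty\notin\Z$, this excludes only finitely many points and real curves in the plane of the integration constant $p_{01}$.

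Number the points over infinity so that $\Pi(\infty_1)=\mathrm{diag}(1,0)$. Let $P_0$ be the point over $\l=0$ which corresponds to the eigenvalue $\theta_0/2$ of $\La_0$. Put $\zeta=\e+\z$.

\begin{theorem}\label{thP6}
Let the data be generic. At every $t$ for which $\Psi$ exists and $k\ne0$,
\begin{equation}\label{yformula}
y(t)=\f{\theta_0\,t}{1-\theta_\infty}\,\lim_{N\to\infty}\mathcal E_N\,
\f{\Th(\zeta+U(P_0)-U(\infty_1))\;\Th(\zeta-U(P_0)+U(\infty_2))}
{\Th(\zeta)\;\Th(\zeta-U(\infty_1)+U(\infty_2))},
\end{equation}
where
$$
\mathcal E_N=\f{E(\infty_1,\infty_2)}{E(P,\infty_1)\,E(P,\infty_2)\,d\l(P)}\bigg|_{P=P_0}.
$$
The error at the $N$th step is $O(1/N)$.
\end{theorem}
{\it Proof.} Write $\Psi=(I+\Psi^{(1)}/\l+\dots)\l^{\La_\infty}$ at infinity. Then $k=(\theta_\infty-1)\Psi^{(1)}_{12}$. The residue of (\ref{A12}) at $\l=0$ is $(A_0)_{12}=-ky/t$. Let $\Pi_0$ be the spectral projector of $A_0$ for the eigenvalue $\theta_0/2$. Since $(A_0)_{12}=\theta_0(\Pi_0)_{12}$, we get
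\begin{equation}\label{yproj}
y=\f{\theta_0\,t}{1-\theta_\infty}\cdot\f{(\Pi_0)_{12}}{\Psi^{(1)}_{12}} .
\end{equation}

Consider the differential
$$
\varpi(P)=\big(\Psi_N\Pi(P)\Psi_N^{-1}\big)_{12}\,d\l=(\Psi_Nv)_1\,(l\Psi_N^{-1})_2\,\f{d\l}{lv}.
$$
It is meromorphic on $\L_N$, because $\Pi$ commutes with $X$ and $X^\infty$. Let $D'$ be the divisor of zeros of $\Th(\zeta+U(P)-U(\infty_1))$. By (\ref{PsiN}), the divisor of $(\Psi_Nv)_1e^{-\Omega}$ is $D'+\infty_2$. The factor $(l\Psi_N^{-1})_2e^{\Omega}$ is holomorphic and vanishes at $\infty_1$. The only poles of $d\l/lv$ are double poles at $\infty_1$ and $\infty_2$. Hence the divisor of $\varpi$ is $\ge D'-\infty_1-\infty_2$.

Since $\Th(\zeta)\ne0$, the divisor $D'-\infty_1$ is not equivalent to an effective one. By the Riemann--Roch theorem, the differentials with divisor $\ge D'-\infty_1-\infty_2$ form a one-dimensional space. This space contains the nonzero single-valued differential
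$$
\f{\Th(\zeta+U(P)-U(\infty_1))\,\Th(\zeta-U(P)+U(\infty_2))}{E(P,\infty_1)\,E(P,\infty_2)} .
$$
It follows that the expression under the limit in (\ref{yformula}) equals
\begin{equation}\label{ratio}
\f{(\varpi/d\l)(P_0)}{\mathrm{res}_{\infty_1}\varpi},
\end{equation}
provided that this residue is nonzero.

By Proposition \ref{conv}, the holomorphic matrices $\Psi_N\l^{-X}$ and $\Psi_N\l^{-X^\infty}$ differ by $O(1/N)$ from $\Psi\l^{-\La_0}$ and $\Psi\l^{-\La_\infty}$ on fixed small circles around $0$ and $\infty$. The same then holds for their Taylor coefficients. So the numerator of (\ref{ratio}) is $(\Pi_0)_{12}+O(1/N)$. Near $\infty_1$ we have $\Pi=\mathrm{diag}(1,0)+O(\l^{-N})$. Hence the denominator is $\Psi^{(1)}_{12}+O(1/N)$, which is nonzero for large $N$. Comparison with (\ref{yproj}) completes the proof.\hfill$\Box$

\begin{remark}\rm
Let $\pm\theta_{01}/2$ be the eigenvalues of $X_1$, so that $p_{01}=2\cos\pi\theta_{01}$. Theorem \ref{thtau} gives the $\tau$-function of the sixth Painlev\'e equation on the whole universal covering of $0<|t|<1$. The power factor in (\ref{tauN}) is $t^{-\kappa_1}$, with $\kappa_1=(\theta_0^2+2\theta_1^2-\theta_{01}^2)/8$.
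\end{remark}

\appendix
\section{The Approximants and $q$-Difference Equations}

The functions (\ref{PsiN}) solve a discrete isomonodromy problem exactly. Put $q=e^{2\pi i/N}$. By (\ref{jumpN}), $\Psi_N$ continues meromorphically to the universal covering of $\C\setminus\{0\}$, with $\Psi_N(e^{2\pi i}\l)=\Psi_N(\l)\M_N(\l)$. Since $\M_N(q\l)=\M_N(\l)$, the matrix
$$
L(\l)=\Psi_N(q\l)\Psi_N(\l)^{-1}
$$
is single-valued. It is bounded at $0$ and $\infty$, and is therefore rational. The only poles of $\M_N$ between $\Sigma$ and $q\Sigma$ are the points $q^{1/2}\l_j$. So $L$ has poles only at the $n$ points $q^{-1/2}\l_j$, of order at most $m$, however large $N$ is.

The substitution $\l_j\mapsto q\l_j$ moves the contour $\Sigma$ but changes neither $\M_N$ nor $\L_N$. If $\tilde\Psi_N$ is the new solution, the same argument shows that $V=\tilde\Psi_N\Psi_N^{-1}$ is rational. The new coefficient matrix is
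$$
\tilde L(\l)=V(q\l)L(\l)V(\l)^{-1}.
$$
This is a $q$-analogue of the Schlesinger equations, of the kind introduced by M.~Jimbo and H.~Sakai \cite{JS}. At a root of unity it preserves the curve $\L_N$. Thus Theorem \ref{main} obtains the general solution of the Schlesinger equations from finite-gap solutions of their $q$-analogue, as $q$ tends to $1$ through roots of unity.

\end{document}
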